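\documentclass[journal,onecolumn]{IEEEtran}

\usepackage{amsmath,amssymb,amsthm,enumerate,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{assumption}{Assumption}

\newcommand{\E}{\mathbb{E}}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\normal}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\IR}{\mathcal{I}_{\mathrm{RS}}}
\newcommand{\MR}{\mathcal{M}_{\mathrm{RS}}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\hX}{\widehat{X}}
\newcommand{\bX}{\bar{X}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\mmse}{\mathsf{mmse}}
\DeclareMathOperator{\var}{\mathsf{Var}}
\DeclareMathOperator{\cov}{\mathsf{Cov}}
\DeclareMathOperator{\tr}{tr}
\allowdisplaybreaks

\title{A Short Proof of the Replica-Symmetric Prediction for Compressed Sensing with Gaussian Matrices}
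\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short proof of the theorem of Reeves and Pfister that the replica method predicts the correct limiting mutual information (MI) and minimum mean-square error (MMSE) for compressed sensing with an i.i.d.\ signal and an i.i.d.\ Gaussian matrix. The signal distribution needs only a finite fourth moment. The idea is to carry out the minimization in the replica formula at finite length, while the measurements are introduced one at a time. The maximum entropy bound shows that the minimum never increases, and Stam's inequality shows that it hardly decreases. No interpolation path, averaging over perturbations, limiting differential equation, or truncation of the signal is needed.
\end{abstract}

\section{Introduction}

In the Bayesian version of compressed sensing, the unknown is a vector $X=(X_1,\dots,X_n)$ with independent entries of law $P_X$. One observes vectors $A_1,\dots,A_m\in\reals^n$ together with the numbers
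\begin{align*}
Y_k=\ip{A_k}{X}+W_k,\qquad k=1,\dots,m,
\end{align*}
where the $W_k$ are Gaussian noise. Write $Y^m=(Y_1,\dots,Y_m)$, and let $A^m$ be the matrix with rows $A_1,\dots,A_m$. The quantities of interest are the mutual information (MI) and the minimum mean-square error (MMSE),
\begin{align*}
I_{m,n}\triangleq I(X;Y^m\mid A^m),\qquad
M_{m,n}\triangleq\frac1n\E\big\|X-\E[X\mid Y^m,A^m]\big\|^2,
\end{align*}
when $n\to\infty$ and $m/n\to\delta$.

Their limits were predicted with the replica method by Tanaka \cite{tanaka} for binary signals and by Guo and Verd\'u \cite{guoverdu} in general. Reeves and Pfister \cite{rp} proved the prediction for Gaussian matrices when $P_X$ has a finite fourth moment and a `single-crossing' property. The purpose of this paper is to give a simpler proof. It covers both the MI and the MMSE and does not use the single-crossing property. Beyond basic probability and information theory, it relies only on the six classical facts listed in Appendix~\ref{app:useful}.

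\subsection{The Replica-Symmetric Prediction}

Let $I_X(s)$ and $\mmse_X(s)$ be the MI and the MMSE of the scalar channel $X_1\mapsto\sqrt s\,X_1+W_1$. For $\delta,z\ge0$, set
\begin{align*}
R(\delta,z)=I_X\Big(\frac{\delta}{1+z}\Big)+\frac\delta2\Big[\log(1+z)-\frac{z}{1+z}\Big].
\end{align*}

\begin{definition}
The replica-MI and the replica-MMSE are
\begin{align*}
\IR(\delta)=\min_{z\ge0}R(\delta,z),\qquad \MR(\delta)\in\arg\min_{z\ge0}R(\delta,z).
\end{align*}
When there are several minimizers, any one of them may be chosen.
\end{definition}

\subsection{Statement of Main Result}

\begin{assumption}[Gaussian Measurements]
The vectors $A_k\sim\normal(0,n^{-1}\mathrm{Id})$, the noise variables $W_k\sim\normal(0,1)$, and the signal $X$ are mutually independent.
\end{assumption}

\begin{assumption}[IID Signal]
The entries of $X$ are i.i.d.\ with law $P_X$, and $\E X_1^4\le B$.
\end{assumption}

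\begin{theorem}\label{thm:main}
Under Assumptions 1 and 2, the following hold.
\begin{enumerate}[(i)]
\item For every $K\ge1$ and all integers $n\ge1$ and $0\le m\le Kn$,
\begin{align*}
\Big|\frac1nI_{m,n}-\IR\Big(\frac mn\Big)\Big|\le C_{B,K}\,n^{-1/8}.
\end{align*}
In particular, $\frac1nI_{m,n}\to\IR(\delta)$ whenever $n\to\infty$ and $m/n\to\delta\in[0,\infty)$.
\item If $n\to\infty$, $m/n\to\delta$, and $\MR$ is continuous at $\delta$, then $M_{m,n}\to\MR(\delta)$.
\end{enumerate}
\end{theorem}

\begin{remark}
Theorem~1 of \cite{rp} concerns the piecewise linear interpolation of $m/n\mapsto I_{m,n}/n$ and the function $\delta\mapsto M_{\lfloor\delta n\rfloor,n}$. It follows from Theorem~\ref{thm:main} by taking $m=\lfloor\delta n\rfloor$ and $m=\lfloor\delta n\rfloor+1$.
\end{remark}

\subsection{Related Work}

Korada and Macris \cite{km} proved the upper bound on the MI for binary signals by interpolation. The first proofs of the full prediction appeared in 2016. Reeves and Pfister \cite{rp} use a conditional central limit theorem to derive two asymptotic constraints on the MI and MMSE, and then single out the right solution with the single-crossing property. Barbier, Macris, Dia, and Krzakala \cite{bmdk} treat discrete bounded signals by combining interpolation with spatial coupling.

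The simplest earlier proof that we know is the adaptive interpolation of Barbier and Macris \cite{bm}, for bounded signals; see \cite{bmmk} for a streamlined form. It was extended to generalized linear models and their estimation errors in \cite{glm}. These works already show that the single-crossing property is unnecessary. The method builds a path from a recursion or a differential equation, and proves that the overlap concentrates on average over a perturbation of the starting point. This requires control of how the path depends on the perturbation, an inequality relating the overlap to a derivative of the Hamiltonian, and separate bounds on the thermal and disorder fluctuations of that derivative. Unbounded signals require a further approximation. None of these steps appears below.

The closest work in spirit is Mourrat's Hamilton--Jacobi approach \cite{mourrat,dm}, which Chen and Xia \cite{cx} applied to generalized linear models with bounded signals and activations. The potential in Definition~\ref{def:potential} is a discrete Hopf--Lax formula. The principle that concentration is needed only at a point of contact with a smooth function, where a one-sided curvature bound comes for free, is taken from \cite{mourrat}. Here the potential is estimated directly at finite length, so there is no limiting equation and no uniqueness theory.

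Several other ingredients have precedents. The comparison of the information in one measurement with $\frac12\log(1+\mathrm{MMSE})$ comes from \cite{rp}. So do the Hellinger argument in Lemma~\ref{lem:remove} and the use of the chain rule inside the Efron--Stein inequality in Lemma~\ref{lem:var}. Identity \eqref{eq:fisher} is a symmetrized form of the integration by parts that relates the measurement MMSE to the MMSE in \cite{bmdk,bmimmse}. Combining it with Stam's inequality replaces the central limit theorem of \cite{rp}. Reeves \cite{reevesmtp} derives overlap concentration from the variance of the free energy using pointwise I-MMSE relations \cite{vw}. Lemma~\ref{lem:conc} is a one-sided variant of that idea, in which the usual change of measure from strong converse proofs replaces stochastic calculus. Everything that we use from these sources is proved here.

\subsection{Notation}

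Logarithms are natural, $h$ is differential entropy, $\varphi$ is the standard Gaussian density in any dimension, and $x_+=\max(x,0)$. The information density is $\imath(U;T\mid D)=\log[p(T\mid U,D)/p(T\mid D)]$; its mean is $I(U;T\mid D)$. The constants $C$, $C_B$, and $C_{B,K}$ depend only on their subscripts and may change between occurrences.

Assumptions 1 and 2 are in force throughout, $K\ge1$, and $\sigma^2=\var(X_1)\le\sqrt B$. By Jensen's inequality, $\E\|X\|^4\le Bn^2$, and the same bound holds for every conditional expectation of $X$. Also, $\E\ip{A_k}{u}^4=3\|u\|^4/n^2$ for fixed $u$. The moment bounds below follow from these two facts.

\section{Overview of Main Steps in Proof}

From now on the dependence on $n$ is mostly suppressed.

\subsection{Side Information}

For $s\ge0$, let $Z_s=\sqrt s\,X+N$, where $N$ is a standard Gaussian vector independent of everything else. Let $\cD_{k,s}=(Y^k,A^k,Z_s)$ and $\hX_{k,s}=\E[X\mid\cD_{k,s}]$. The MI, the MMSE, and the MI difference with side information are
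\begin{align*}
I_k(s)\triangleq I(X;Y^k,Z_s\mid A^k),\qquad
M_k(s)\triangleq\frac1n\E\|X-\hX_{k,s}\|^2,\qquad
J_k(s)\triangleq I_k(s)-I_{k-1}(s).
\end{align*}
Thus $I_m(0)=I_{m,n}$ and $M_m(0)=M_{m,n}$, while $I_0(s)=nI_X(s)$.

\subsection{The Finite-Length Potential}

\begin{definition}\label{def:potential}
For integers $k,\ell\ge0$, the potential is
\begin{align*}
\Phi(k,\ell)\triangleq\inf_{s>0}\big\{I_k(s)+c_\ell(s)\big\},\qquad
c_\ell(s)\triangleq\frac12\big[ns-\ell\log(ns)+\log\ell!\big].
\end{align*}
A point $s>0$ that attains the infimum is called a \emph{minimizer for $(k,\ell)$}.
\end{definition}

One may think of $\Phi(k,\ell)$ as the information in $k$ actual measurements and $\ell$ further measurements that are accounted for by the replica formula. At one end $\Phi(m,0)=I_{m,n}$. At the other end $\Phi(0,m)$ equals $n\IR(m/n)$ up to a logarithmic term. The task is therefore to show that $\Phi(k,m-k)$ is nearly constant in $k$.

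The penalty $c_\ell$ is chosen so that, at a minimizer, the first-order condition reads
\begin{align*}
c_\ell(s)-c_{\ell-1}(s)=\tfrac12\log(1+M_k(s)).
\end{align*}
By the maximum entropy bound, a new measurement carries at most this much information. Hence $\Phi(k,m-k)$ is non-increasing in $k$, which is the upper bound on the MI.

\subsection{Tightness at a Minimizer}

For the lower bound, we need the maximum entropy bound to be nearly tight, but only at minimizers. This is the content of the next result, which is proved in Section~\ref{sec:tight}.

\begin{theorem}\label{thm:tight}
Let $k,\ell\ge1$ with $k+\ell\le Kn$, and let $s$ be a minimizer for $(k,\ell)$. Then
\begin{align*}
J_k(s)\ge\tfrac12\log(1+M_k(s))-C_{B,K}\,n^{1/8}\ell^{-1/4}.
\end{align*}
\end{theorem}

Informally, a phase transition is a corner of the concave function $I_k$, and the sum of $I_k$ and a smooth function cannot be smallest at such a corner. The minimizer thus avoids phase transitions on its own. Both parts of Theorem~\ref{thm:main} are deduced from Theorem~\ref{thm:tight} in Section~\ref{sec:main}.

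\section{Properties of MI and MMSE}\label{sec:prop}

\subsection{Derivative and Difference of the MI}

By data processing, $M_k(s)$ is non-increasing in $k$ and in $s$, and $0\le M_k(s)\le\sigma^2$. The I-MMSE relation (F1), applied conditionally on $(Y^k,A^k)$ and averaged using dominated convergence, gives
\begin{align}
\frac{\dd}{\dd s}I_k(s)=\frac n2M_k(s),\qquad\text{and so}\qquad 0\le I_k(s)-I_k(0)\le\frac{ns\sigma^2}{2}.\label{eq:immse}
\end{align}
By the chain rule,
\begin{align}
J_{k+1}(s)=I(X;Y_{k+1}\mid\cD_{k,s},A_{k+1})=h(Y_{k+1}\mid\cD_{k,s},A_{k+1})-\tfrac12\log(2\pi e).\label{eq:J}
\end{align}
The conditional entropy is at most the entropy of $Y_{k+1}-\ip{A_{k+1}}{\hX_{k,s}}$, whose variance is $1+M_k(s)$. The maximum entropy bound (F2) therefore yields
\begin{align}
J_{k+1}(s)\le\tfrac12\log(1+M_k(s)).\label{eq:maxent}
\end{align}

The next lemma says that side information that barely changes the MI difference also barely changes the MMSE. It is needed only for Theorem~\ref{thm:main}(ii), and is proved in Appendix~\ref{app:remove}.

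\begin{lemma}\label{lem:remove}
For all $k\ge0$ and $s\ge0$, we have $J_{k+1}(s)\le J_{k+1}(0)$ and
\begin{align*}
M_k(0)-M_k(s)\le C_B\sqrt{J_{k+1}(0)-J_{k+1}(s)}.
\end{align*}
\end{lemma}

\subsection{Properties of Minimizers}

\begin{lemma}\label{lem:min}
For $k\ge0$ and $\ell\ge1$, a minimizer for $(k,\ell)$ exists. Every minimizer $s$ satisfies
\begin{align}
1+M_k(s)=\frac{\ell}{ns},\label{eq:first}
\end{align}
and in particular $s\le\ell/n$. Moreover, $\kappa\triangleq\ell/s^2\le C_B\,n^2/\ell$, and for all $t\ge0$,
\begin{align}
I_k(s+t)-I_k(s)\ge\frac{nt}2M_k(s)-\frac{\kappa t^2}4.\label{eq:second}
\end{align}
\end{lemma}

\begin{proof}
The function $I_k+c_\ell$ is differentiable on $(0,\infty)$ and tends to infinity at both ends, so it has a minimizer. Setting its derivative to zero and using \eqref{eq:immse} gives \eqref{eq:first}. Hence $\kappa=n^2(1+M_k(s))^2/\ell$. By minimality and the inequality $\log(1+x)\ge x-x^2/2$ for $x\ge0$,
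\begin{align*}
I_k(s+t)-I_k(s)\ge c_\ell(s)-c_\ell(s+t)=\frac\ell2\log\Big(1+\frac ts\Big)-\frac{nt}2\ge\frac t2\Big(\frac\ell s-n\Big)-\frac{\kappa t^2}4.
\end{align*}
By \eqref{eq:first}, this is \eqref{eq:second}.
\end{proof}

\subsection{Properties of Replica Prediction}

Fix $\delta>0$. The substitution $s=\delta/(1+z)$ gives
\begin{align*}
R(\delta,z)=I_X(s)+\tfrac12\big[s-\delta\log s+\delta\log\delta-\delta\big].
\end{align*}
As in Lemma~\ref{lem:min}, the right side attains its minimum over all $s>0$, and every minimizer satisfies $\delta/s-1=\mmse_X(s)\ge0$. The constraint $z\ge0$ is therefore immaterial, and
\begin{align}
\MR(\delta)=\mmse_X\Big(\frac{\delta}{1+\MR(\delta)}\Big)\in[0,\sigma^2].\label{eq:fp}
\end{align}
Taking $\delta=m/n$ with $m\ge1$ and comparing with Definition~\ref{def:potential}, we obtain
\begin{align}
\Phi(0,m)-n\IR(m/n)=\tfrac12\log\frac{m!\,e^m}{m^m}\in\Big[0,\tfrac12+\tfrac14\log m\Big],\label{eq:start}
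\end{align}
where the last step is Stirling's bound.

For $z=\MR(\delta)$, the function $R(\cdot,z)$ is concave by (F1), and by \eqref{eq:fp} its derivative at $\delta$ is $\frac12\log(1+z)$. Since $\IR\le R(\cdot,z)$ with equality at $\delta$,
\begin{align}
\IR(\gamma)\le\IR(\delta)+\frac{\gamma-\delta}2\log(1+\MR(\delta))\qquad\text{for all }\gamma\ge0,\ \delta>0.\label{eq:tangent}
\end{align}
In particular, $\IR$ is Lipschitz on $(0,\infty)$. It is also continuous at zero, because $0\le\IR(\delta)\le R(\delta,0)\le\delta\sigma^2/2$.

\subsection{Concentration of MI Density}

All of our fluctuation estimates come from one bound on the information density of a Gaussian channel.

\begin{lemma}\label{lem:density}
Let $U,V,G$ be independent random vectors in $\reals^d$, with $G$ standard Gaussian, and let $\imath=\imath(U;U+V+G)$. Then there are nonnegative random variables $\xi,\xi'$ with second moments at most one such that
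\begin{align*}
-\xi'\le\imath\le\tfrac12\|U\|^2+\ip UG+\xi.
\end{align*}
In particular, $\E\,\imath^2\le C(1+\E\|U\|^4)$.
\end{lemma}

Together with the Efron--Stein inequality, this gives the following variance bound. The two lemmas are proved in Appendices~\ref{app:density} and \ref{app:var}.

\begin{lemma}\label{lem:var}
If $k\le Kn$ and $s\le2K$, then $\var\big(\imath(X;Y^k,Z_s\mid A^k)\big)\le C_{B,K}\,n$.
\end{lemma}

\section{Proof of Theorem~\ref{thm:tight}}\label{sec:tight}

\subsection{Further Definitions}

Fix $k\ge1$ and $s\ge0$, and abbreviate $\cD=\cD_{k,s}$, $\hX=\hX_{k,s}$, and $M=M_k(s)$. Let $X'$ be drawn from the posterior distribution, so that $X$ and $X'$ are i.i.d.\ given $\cD$. Define
\begin{align*}
S=\frac1{2n}\|X-X'\|^2,\qquad W=W_k=Y_k-\ip{A_k}{X},\qquad W'=Y_k-\ip{A_k}{X'}.
\end{align*}
Then $\E S=M$ and $\E S^2\le C_B$. The pairs $(X,W)$ and $(X',W')$ are i.i.d.\ given $\cD$, so $W'$ is also standard Gaussian.

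\subsection{Fisher Information of the Last Measurement}

The number $F\triangleq\E[WW']$ is the average Fisher information of $Y_k$ given the rest of the data. Stam's inequality bounds the MI difference in terms of $F$, and one integration by parts relates $F$ to $S$. The details are in Appendix~\ref{app:fisher}.

\begin{lemma}\label{lem:fisher}
For all $k\ge1$ and $s\ge0$, we have $F>0$, $J_k(s)\ge-\frac12\log F$, and
\begin{align}
\E\big[WW'(1+S)\big]=1.\label{eq:fisher}
\end{align}
\end{lemma}

\subsection{Concentration at a Minimizer}

If $S$ were constant, \eqref{eq:fisher} would give $F=1/(1+M)$ and the proof would be over. At a minimizer, $S$ is nearly constant for the following reason. By \eqref{eq:second}, a little extra side information reveals almost as much as an error of size $M$ allows. By Lemma~\ref{lem:var}, it does so for most realizations. By Lemma~\ref{lem:density}, the squared error is then rarely much smaller than its mean, and so it is close to its mean. Appendix~\ref{app:conc} makes this precise.

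\begin{lemma}\label{lem:conc}
Under the hypotheses of Theorem~\ref{thm:tight}, $\E|S-M|\le C_{B,K}\,n^{1/4}\ell^{-1/2}$.
\end{lemma}

\subsection{Final Steps in Proof of Theorem~\ref{thm:tight}}

We have
\begin{align*}
\log(1+M)-2J_k(s)
&\overset{(a)}\le(1+M)F-1\\
&\overset{(b)}=\E\big[WW'(M-S)\big]\\
&\overset{(c)}\le\big(\E|WW'|^4\big)^{1/4}\big(\E|S-M|^2\big)^{1/4}\big(\E|S-M|\big)^{1/2}\\
&\overset{(d)}\le C_{B,K}\,n^{1/8}\ell^{-1/4},
\end{align*}
where (a) uses Lemma~\ref{lem:fisher} and $\log x\le x-1$; (b) is \eqref{eq:fisher}; (c) is H\"older's inequality; and (d) uses $\E|WW'|^4\le\E W^8$, $\E S^2\le C_B$, and Lemma~\ref{lem:conc}. This proves Theorem~\ref{thm:tight}.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

\subsection{Convergence of the MI}

The case $m=0$ is trivial, so let $1\le m\le Kn$. Let $k+\ell=m$ with $\ell\ge1$, and let $s$ be a minimizer for $(k,\ell)$. Since $c_j(s)-c_{j-1}(s)=\frac12\log\frac{j}{ns}$ for every $j\ge1$, equation \eqref{eq:first} gives
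\begin{align*}
c_\ell(s)-c_{\ell-1}(s)=\tfrac12\log(1+M_k(s)),\qquad
c_{\ell+1}(s)-c_\ell(s)\le\tfrac12\log(1+M_k(s))+\frac1{2\ell}.
\end{align*}
We use this same $s$ as a trial point in the two neighboring potentials. By \eqref{eq:maxent},
\begin{align}
\Phi(k+1,\ell-1)-\Phi(k,\ell)\le J_{k+1}(s)-\tfrac12\log(1+M_k(s))\le0.\label{eq:up}
\end{align}
If $k\ge1$, then by Theorem~\ref{thm:tight},
\begin{align}
\Phi(k-1,\ell+1)-\Phi(k,\ell)\le\tfrac12\log(1+M_k(s))-J_k(s)+\frac1{2\ell}\le C_{B,K}\,n^{1/8}\ell^{-1/4}.\label{eq:down}
\end{align}
For the one step that \eqref{eq:down} does not cover, the trial point $1/n$ and \eqref{eq:immse} give
\begin{align}
\Phi(m-1,1)\le I_{m-1}(0)+\tfrac12(\sigma^2+1)\le\Phi(m,0)+C_B.\label{eq:last}
\end{align}
Summing \eqref{eq:up} over $1\le\ell\le m$, and summing \eqref{eq:down} over $1\le\ell\le m-1$ and adding \eqref{eq:last}, we find
\begin{align*}
0\le\Phi(0,m)-\Phi(m,0)\le C_{B,K}\,n^{7/8}.
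\end{align*}
Since $\Phi(m,0)=I_{m,n}$, part (i) follows from \eqref{eq:start} and the continuity of $\IR$.

\subsection{Convergence of the MMSE}

Let $m/n\to\delta$. Fix $\gamma>0$ with $\gamma\ne\delta$, and put $j=\lfloor\gamma n\rfloor$. By part (i),
\begin{align*}
\frac{I_m(0)-I_j(0)}{m-j}\to\lambda\triangleq\frac{\IR(\delta)-\IR(\gamma)}{\delta-\gamma}.
\end{align*}
By \eqref{eq:tangent} with the roles of $\gamma$ and $\delta$ exchanged, $\lambda$ is at least $\frac12\log(1+\MR(\gamma))$ if $\gamma>\delta$, and at most this value if $\gamma<\delta$.

Suppose first that $\gamma>\delta$. By \eqref{eq:maxent} and the monotonicity of the MMSE, $J_k(0)\le\frac12\log(1+M_{m,n})$ for $m<k\le j$. Averaging over $k$ and letting $n\to\infty$ gives
\begin{align}
\liminf_{n\to\infty}M_{m,n}\ge\MR(\gamma)\qquad\text{for all }\gamma>\delta.\label{eq:liminf}
\end{align}

Suppose next that $\gamma<\delta$. Fix $\epsilon\in(0,1)$, put $\ell=\lfloor\epsilon n\rfloor$ and $K=\delta+2$, and let $n$ be large. For $j<k\le m$, let $s_k$ be a minimizer for $(k,\ell)$. Then $s_k\le\epsilon$, so Theorem~\ref{thm:tight} and the first claim of Lemma~\ref{lem:remove} give
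\begin{align*}
\tfrac12\log(1+M_k(\epsilon))\le\tfrac12\log(1+M_k(s_k))\le J_k(s_k)+o(1)\le J_k(0)+o(1),
\end{align*}
uniformly in $k$. Since $M_{m,n}\le M_k(0)$, the second claim of Lemma~\ref{lem:remove} now yields
\begin{align}
\tfrac12\log(1+M_{m,n})\le J_k(0)+C_B\sqrt{J_{k+1}(0)-J_{k+1}(\epsilon)}+o(1).\label{eq:mmseup}
\end{align}
The terms under the square root telescope. By \eqref{eq:immse},
\begin{align*}
\sum_{k=j+1}^m\big[J_{k+1}(0)-J_{k+1}(\epsilon)\big]
=\big[I_{j+1}(\epsilon)-I_{j+1}(0)\big]-\big[I_{m+1}(\epsilon)-I_{m+1}(0)\big]\le\frac{n\epsilon\sigma^2}2.
\end{align*}
Averaging \eqref{eq:mmseup} over $k$ and using the concavity of the square root, we get
\begin{align*}
\limsup_{n\to\infty}\tfrac12\log(1+M_{m,n})\le\lambda+C_B\sqrt{\epsilon/(\delta-\gamma)}.
\end{align*}
Letting $\epsilon\to0$ shows that
\begin{align}
\limsup_{n\to\infty}M_{m,n}\le\MR(\gamma)\qquad\text{for all }0<\gamma<\delta.\label{eq:limsup}
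\end{align}

If $\delta>0$ is a continuity point of $\MR$, part (ii) follows by letting $\gamma\to\delta$ in \eqref{eq:liminf} and \eqref{eq:limsup}. If $\delta=0$ is a continuity point, then $\MR(0)=\sigma^2$ by \eqref{eq:fp} and (F1), and the bound $M_{m,n}\le\sigma^2$ takes the place of \eqref{eq:limsup}. This proves Theorem~\ref{thm:main}.

\section{Conclusion}

The minimization in the replica formula is also a tool for proving it. Performed at finite length, it selects an amount of side information at which one measurement can be exchanged for its replica value. The first-order condition at the minimizer gives the upper bound, and the curvature bound at the same point gives the concentration needed for the lower bound.

\appendices

\section{Useful Results}\label{app:useful}

The following classical facts are used without proof.

\begin{enumerate}[(F1)]
\item \emph{I-MMSE relation} \cite{gsv,gwsv}. Let $U$ be a random vector with $\E\|U\|^2<\infty$, and let $T_s=\sqrt s\,U+G$, where $G$ is an independent standard Gaussian vector. Then $\frac{\dd}{\dd s}I(U;T_s)=\frac12\E\|U-\E[U\mid T_s]\|^2$. The right side is continuous and non-increasing on $[0,\infty)$.

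\item \emph{Maximum entropy} \cite{ct}. A random vector $T$ with a density and finite second moments satisfies $h(T)\le\frac12\log\det(2\pi e\cov(T))$.

\item \emph{Stam's inequality} \cite{stam}. Let $T$ be a real random variable with finite variance, a smooth positive density $p$, and finite Fisher information $F_T=\int(p')^2/p$. Then $h(T)\ge\frac12\log(2\pi e/F_T)$.

\item \emph{Gaussian integration by parts} \cite{stein}. If $G\sim\normal(0,v)$ and $g$ is continuously differentiable with $\E|g'(G)|<\infty$, then $\E[Gg(G)]=v\,\E g'(G)$.

\item \emph{Efron--Stein inequality} \cite[Theorem~3.1]{blm}. Let $f$ be a square-integrable function of finitely many independent random elements. For each $i$, let $f_i$ be a square-integrable function of all of them except the $i$-th. Then $\var(f)\le\sum_i\E(f-f_i)^2$.

\item \emph{Hellinger bound} \cite[Lemma~2.4]{tsybakov}. If $P$ and $Q$ are probability measures with densities $p$ and $q$ with respect to a common measure, then $\int(\sqrt p-\sqrt q)^2\le D_{\mathrm{KL}}(P\,\|\,Q)$.
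\end{enumerate}

\section{Proofs of Results in Section~\ref{sec:prop}}

\subsection{Proof of Lemma~\ref{lem:remove}}\label{app:remove}

Let $P$ be the law of $(Y^{k+1},A^{k+1},Z_s)$. Let $Q$ be obtained from $P$ by making $Y_{k+1}$ and $Z_s$ conditionally independent given $(Y^k,A^{k+1})$, with the same conditional marginals. By \eqref{eq:J},
\begin{align*}
J_{k+1}(0)-J_{k+1}(s)=I(Y_{k+1};Z_s\mid Y^k,A^{k+1})=D_{\mathrm{KL}}(P\,\|\,Q)\ge0.
\end{align*}
Consider $f=Y_{k+1}\ip{A_{k+1}}{\hX_{k,s}-\hX_{k,0}}$. Averaging over $A_{k+1}$ and $W_{k+1}$ gives
\begin{align*}
\E_Pf=\tfrac1n\E\ip{X}{\hX_{k,s}-\hX_{k,0}}=M_k(0)-M_k(s).
\end{align*}
On the other hand $\E_Qf=0$, because the second factor of $f$ has mean zero given $(Y^k,A^{k+1})$. Each factor of $f$ has the same law under $P$ and $Q$, with fourth moment at most $C_B$. Hence $\E_Pf^2+\E_Qf^2\le C_B$. Writing $p$ and $q$ for densities of $P$ and $Q$, the Cauchy--Schwarz inequality and (F6) give
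\begin{align*}
\Big(\int f\,(p-q)\Big)^2\le\int f^2(\sqrt p+\sqrt q)^2\int(\sqrt p-\sqrt q)^2\le C_B\,D_{\mathrm{KL}}(P\,\|\,Q),
\end{align*}
which is the claim.

\subsection{Proof of Lemma~\ref{lem:density}}\label{app:density}

Let $q(y)=\E\varphi(y-V)$ and $p(y)=\E q(y-U)$ be the densities of $V+G$ and of $T=U+V+G$. Then
\begin{align*}
\imath=\log\frac{q(T-U)}{p(T)},\qquad
L\triangleq\tfrac12\|U\|^2+\ip UG=\log\frac{\varphi(T-U-V)}{\varphi(T-V)}.
\end{align*}
Given $U$, the density of $T$ is $q(\cdot-U)$, so $\E e^{-\imath}=\int p=1$. Given $(U,V)$, it is $\varphi(\cdot-U-V)$. By the independence of $U$ and $V$,
\begin{align*}
\E e^{\imath-L}=\int\frac{\E[q(y-U)\,\varphi(y-V)]}{p(y)}\,\dd y=\int q=1.
\end{align*}
Since $x_+^2\le e^x$ for all real $x$, we may take $\xi'=(-\imath)_+$ and $\xi=(\imath-L)_+$. The last claim follows from $\E L^2=\frac14\E\|U\|^4+\E\|U\|^2$.

\subsection{Proof of Lemma~\ref{lem:var}}\label{app:var}

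Stack the observations as $T=(Y^k,Z_s)=HX+G$. Here $H$ is the $(k+n)\times n$ matrix with $A^k$ placed above $\sqrt s\,\mathrm{Id}$, and $G$ is standard Gaussian. Let $H_i$ be the $i$-th column of $H$, and let the subscript $-i$ denote deletion of the $i$-th entry. The variable $f=\imath(X;T\mid H)$ is square-integrable by Lemma~\ref{lem:density}. It is a function of the independent elements $(X_i,H_i)$, $i\le n$, and $G_j$, $j\le k+n$. The chain rule gives
\begin{align*}
f&=\imath(X_{-i};T\mid X_i,H)+\imath(X_i;T\mid H),\\
f&=\imath(X;T_{-j}\mid H)+\imath(X;T_j\mid T_{-j},H).
\end{align*}
In the first line, the first term is the information density of the model $T-H_iX_i=\sum_{r\ne i}H_rX_r+G$, so it does not involve $(X_i,H_i)$. In the second line, the first term does not involve $G_j$. By (F5),
\begin{align*}
\var(f)\le\sum_{i=1}^n\E\big[\imath(X_i;T\mid H)^2\big]+\sum_{j=1}^{k+n}\E\big[\imath(X;T_j\mid T_{-j},H)^2\big].
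\end{align*}
For the first sum, apply Lemma~\ref{lem:density} conditionally on $H$, with $U=H_iX_i$ and $V=\sum_{r\ne i}H_rX_r$. Since $\|H_i\|^2$ is distributed as $s+\chi^2_k/n$, we have $\E\|U\|^4\le C_{B,K}$. For the second sum, apply it conditionally on $(T_{-j},H)$, with $U=(HX)_j$ and $V=0$. Here $\E U^4\le\max(3,s^2)B$. Each of the $k+2n$ terms is thus at most $C_{B,K}$.

\section{Proofs of Results in Section~\ref{sec:tight}}

\subsection{Proof of Lemma~\ref{lem:fisher}}\label{app:fisher}

Write $a=A_k$, and let $\mu$ be the conditional law of $X$ given $\cD_{k-1,s}$. Given $(\cD_{k-1,s},a)$, the variable $Y_k$ has density $p(y)=\int\varphi(y-\ip ax)\,\mu(\dd x)$, and $-p'(Y_k)/p(Y_k)=\E[W\mid\cD]$. Its conditional Fisher information is positive and has mean $\E(\E[W\mid\cD])^2=F$. Now \eqref{eq:J}, (F3), and Jensen's inequality give $J_k(s)\ge-\frac12\log F$.

To prove \eqref{eq:fisher}, note that $W-W'=\ip a{X'-X}$ and $\E[W\ip aX]=0$. Therefore
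\begin{align}
1-F=\E[W(W-W')]=\E\big[W\ip a{\hX}\big].\label{eq:preibp}
\end{align}
Hold $(X,W,\cD_{k-1,s})$ fixed; this triple is independent of $a$. The posterior mean is then the following function of $a$:
\begin{align*}
\hX=\frac{\int x\,e^{-w(x)^2/2}\,\mu(\dd x)}{\int e^{-w(x)^2/2}\,\mu(\dd x)},\qquad w(x)=W+\ip a{X-x}.
\end{align*}
It is continuously differentiable, because $we^{-w^2/2}$ is bounded and $\mu$ almost surely has a finite second moment. Since $w(X')=W'$,
\begin{align*}
\frac{\partial\hX_i}{\partial a_i}=\E\big[W'(X_i'-\hX_i)(X_i'-X_i)\,\big|\,X,\cD\big].
\end{align*}
Each factor here, as well as $W$, has a finite fourth moment. We may thus apply (F4) to each coordinate of $a$ in \eqref{eq:preibp}, which gives
\begin{align*}
1-F=\tfrac1n\E\big[WW'\ip{X'-\hX}{X'-X}\big]=\tfrac1n\E\big[WW'\ip{X-\hX}{X-X'}\big].
\end{align*}
The second equality exchanges $(X,W)$ and $(X',W')$. The two inner products add up to $\|X-X'\|^2$, so averaging the two expressions yields $1-F=\E[WW'S]$. This is \eqref{eq:fisher}.

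\subsection{Proof of Lemma~\ref{lem:conc}}\label{app:conc}

Let $\bX=X-\hX$, $\bX'=X'-\hX$, and $\Sigma=\cov(X\mid\cD)$. Then $\E\|\bX\|^2=\E\tr\Sigma=nM$ and $\E\ip{\bX}{\bX'}^2=\E\tr(\Sigma^2)$. Expanding $2nS=\|\bX-\bX'\|^2$ gives
\begin{align}
n\,\E|S-M|\le\E\big|\|\bX\|^2-nM\big|+\sqrt{\E\tr(\Sigma^2)}.\label{eq:split}
\end{align}
To bound both terms, take $0<t\le K$ and make one more observation $Z'=\sqrt t\,X+G$, with fresh standard Gaussian noise $G$. Let
\begin{align*}
\imath=\imath(X;Z'\mid\cD)=\imath(X;Y^k,Z_s,Z'\mid A^k)-\imath(X;Y^k,Z_s\mid A^k).
\end{align*}
An orthogonal transformation maps $(Z_s,Z')$ to an observation of $X$ with signal-to-noise ratio $s+t$, together with independent pure noise. The first term on the right therefore has the law of $\imath(X;Y^k,Z_{s+t}\mid A^k)$. Since $s+t\le2K$, inequality \eqref{eq:second} and Lemma~\ref{lem:var} give
\begin{align}
\E\,\imath\ge\frac{ntM}2-\frac{\kappa t^2}4,\qquad\E|\imath-\E\,\imath|\le C_{B,K}\sqrt n.\label{eq:probe}
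\end{align}

\subsubsection{The covariance term}
By (F2), $\E\,\imath\le\frac12\E\log\det(\mathrm{Id}+t\Sigma)$. With \eqref{eq:probe}, this gives
\begin{align*}
\E\bigg[\frac{t\tr\Sigma-\log\det(\mathrm{Id}+t\Sigma)}{t^2/2}\bigg]\le\kappa.
\end{align*}
The integrand is nonnegative and tends to $\tr(\Sigma^2)$ as $t\to0$. By Fatou's lemma,
\begin{align}
\E\tr(\Sigma^2)\le\kappa\le C_B\,n^2/\ell.\label{eq:cov}
\end{align}

\subsubsection{The squared error term}
Lemma~\ref{lem:density}, applied conditionally on $\cD$ with $U=\sqrt t\,\bX$ and $V=\sqrt t\,\hX$, gives $\imath\le\frac t2\|\bX\|^2+\sqrt t\ip{\bX}G+\xi$ with $\E\xi^2\le1$. Combining this with the first bound in \eqref{eq:probe}, we obtain
\begin{align*}
\frac t2\big(nM-\|\bX\|^2\big)\le\frac{\kappa t^2}4+(\E\,\imath-\imath)+\sqrt t\ip{\bX}G+\xi.
\end{align*}
By the second bound in \eqref{eq:probe} and $\E\ip{\bX}G^2=nM$, the right side has expected absolute value at most $\kappa t^2/4+C_{B,K}\sqrt n$. The left side has mean zero, so its expected absolute value is twice the expectation of its positive part. Hence
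\begin{align}
\E\big|\|\bX\|^2-nM\big|\le\kappa t+\frac{C_{B,K}\sqrt n}t\le C_{B,K}\,n^{5/4}\ell^{-1/2},\label{eq:err}
\end{align}
where in the last step we chose $t=\ell^{1/2}n^{-3/4}\le K$. Substituting \eqref{eq:cov} and \eqref{eq:err} into \eqref{eq:split} proves the lemma.

\end{document}
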